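\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate]{leftmargin=*,label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb{R}}\def\eps{\varepsilon}\def\tO{\widetilde{O}}
\def\A{\mathbf{A}}\def\D{\mathbf{D}}\def\I{\mathbf{I}}\def\M{\mathbf{M}}
\def\Q{\mathbf{Q}}\def\F{\mathbf{F}}\def\J{\mathbf{J}}\def\T{\mathbf{T}}\def\W{\mathbf{W}}
\def\mP{\mathbf{P}}\def\mR{\mathbf{R}}\def\mH{\mathbf{H}}\def\mE{\mathbf{E}}
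\def\bP{\bar{\mathbf{P}}}\def\tR{\widetilde{\mathbf{R}}}
\def\va{\boldsymbol{a}}\def\vb{\boldsymbol{b}}\def\vc{\boldsymbol{c}}\def\vd{\boldsymbol{d}}
\def\vt{\boldsymbol{t}}\def\e{\boldsymbol{e}}\def\f{\boldsymbol{f}}\def\h{\boldsymbol{h}}
\def\p{\boldsymbol{p}}\def\w{\boldsymbol{w}}\def\x{\boldsymbol{x}}\def\y{\boldsymbol{y}}\def\z{\boldsymbol{z}}
\def\xs{\boldsymbol{x}^{\ast}}\def\vone{\boldsymbol{1}}\def\vzero{\boldsymbol{0}}
\def\vmu{\boldsymbol{\mu}}\def\vrho{\boldsymbol{\rho}}\def\vxi{\boldsymbol{\xi}}\def\vpsi{\boldsymbol{\psi}}
\def\frow{f_{\mathrm{row}}}
\def\spread{\textup{\texttt{Spread}}}

\title{Tight Bounds for Solving Diagonally Dominant\\ Linear Systems in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of queries needed to estimate one coordinate of the solution $\xs$ of a row diagonally dominant system $\M\x=\vb$ with $n$ unknowns, diagonal $\D$, and gap $\gamma$.
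Kwok, Wei, and Yang (ITCS 2026) proved an upper bound of $\tO(\gamma^{-3}\eps^{-2})$ and asked for the optimal bound. The known lower bounds were $\widetilde\Omega(\gamma^{-2})$ and $\Omega(\eps^{-1})$.

We show that the answer is $\Theta(\min\{n,\gamma^{-2}\eps^{-2}\log^2 n\})$ for error $\eps\|\xs\|_\infty$, and $\Theta(\min\{n,\gamma^{-3}\eps^{-2}\log^3 n\})$ for error $\eps\|\D^{-1}\vb\|_\infty$.
Both bounds are tight up to constant factors for all small enough $\gamma$ and $\eps$, with no relation assumed between $n$, $\gamma$, and $\eps$. The hard instances are symmetric and have $O(1)$ nonzero entries per row.

For systems that are both row and column dominant, we reduce the running time of the bidirectional method from $\tO(\gamma^{-7/3}\eps^{-2/3})$ to $(\gamma^{-1}\eps^{-2/3})^{1+o(1)}\polylog n$, and we show that $\Omega(\min\{n,\gamma^{-1}\eps^{-2/3}\})$ queries are necessary.
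The main tool is an almost-linear-time local push algorithm for directed graphs. Such an algorithm was known only for undirected graphs.
\end{abstract}

\section{Introduction}

Diagonally dominant linear systems describe electrical networks, PageRank, and the values of Markov reward processes.
They can be solved in nearly linear time, both in the symmetric case~\cite{ST14} and in the asymmetric case~\cite{CKP17,CKK18}.
When only one coordinate of the solution is wanted, one may hope to avoid reading most of the input.
Andoni, Krauthgamer, and Pogrow~\cite{AKP19} achieved this for symmetric systems with a large spectral gap.
Kwok, Wei, and Yang~\cite{KWY26} extended the notion of gap, and the algorithm, to asymmetric systems, and added methods based on local push.

The upper and lower bounds in these papers differ polynomially in both the gap $\gamma$ and the accuracy $\eps$. Closing this difference is the first open problem of \cite{KWY26}, who note that it is open even for symmetric matrices.
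We close it in the three settings of Table~\ref{tab:results}.
The two error measures used in the literature turn out to have different complexities.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
System and error & Upper bound in \cite{KWY26} & Earlier lower bounds & This paper\\
\midrule
RDD, $\eps\|\xs\|_\infty$ & $\tO(\gamma^{-3}\eps^{-2})$ & $\widetilde\Omega(\gamma^{-2})$, $\Omega(\eps^{-1})$ & $\Theta(\gamma^{-2}\eps^{-2}\log^2 n)$\\
RDD, $\eps\|\D^{-1}\vb\|_\infty$ & $\tO(\gamma^{-3}\eps^{-2})$ & $\widetilde\Omega(\gamma^{-2})$, $\Omega(\eps^{-1})$ & $\Theta(\gamma^{-3}\eps^{-2}\log^3 n)$\\
RCDD, $\eps$ & $\tO(\gamma^{-7/3}\eps^{-2/3})$ & $\Omega(\gamma^{-1})$ & $\widetilde\Theta(\gamma^{-1}\eps^{-2/3})$\\
\bottomrule
\end{tabular}
\caption{Queries needed for one coordinate, each bound being capped at $n$. In the last row, $\vb$ is a canonical unit vector and the nonzero entries of $\M$ have absolute value at least $1$.}
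\label{tab:results}
\end{table}

\subsection{Basic Notations}

We write $\M=\D-\A$, where $\D$ is the diagonal part of $\M$. Its entries $d_v$ are positive and form the vector $\vd$.
Let $\mP:=\D^{-1}\A$ and $\bP:=\frac12(\I+\mP)$.
The matrix $\M$ is \emph{row diagonally dominant} (RDD) if $\|\mP\|_\infty\le1$. It is CDD if $\M^\top$ is RDD, RCDD if it is both, and SDD if it is symmetric and RDD.
Matrix norms are induced norms. Inequalities, minima, absolute values, and positive parts $\y_+$ of vectors are entrywise.
We put $\vol(S):=\sum_{v\in S}d_v$ and write $\|\y\|_0$ for the number of nonzero entries of $\y$.

\paragraph{Gap.}
Let $U:=\range(\I-\mP)$. We say that $\M$ \emph{has gap $\gamma$} if, for some $p\in[1,\infty]$,
\begin{equation}\label{eq:gap}
\|\D^{1/p}\bP\y\|_p\le(1-\gamma)\|\D^{1/p}\y\|_p\qquad\text{for all }\y\in U.
\end{equation}
In the terminology of \cite{KWY26}, the maximum $p$-norm gap of $\M$ is at least $\gamma$.
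Taking $p=2$ shows that an SDD matrix with $\M\succeq2\gamma\D$ has gap $\gamma$.

\subsection{Problem Formulation}

The input is an RDD matrix $\M\in\R^{n\times n}$, a vector $\vb\in\range(\M)$, and a vector $\vt$.
Their nonzero entries have absolute values in $[n^{-C},n^C]$ for a fixed constant $C\ge5$.
Let $\vc:=\D^{-1}\vb$.
The system has a unique solution $\xs$ in $U$, and this is the solution studied in \cite{AKP19,KWY26} (see Section~\ref{sec:prelim}).
The task is to estimate $\vt^\top\xs$ within a stated error with probability at least $3/4$.
We assume that $\|\vt\|_1$ is known and that $|\vt|/\|\vt\|_1$ can be sampled in constant time. This is trivial for a single coordinate.

A \emph{query} to an index $v$ returns row $v$ and column $v$ of $\M$, together with $\vb(v)$ and $\vt(v)$.
Running time is measured as in \cite{KWY26}, with exact arithmetic: a row or column costs its number of nonzero entries, and a diagonal or vector entry costs $O(1)$.
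We let $\frow\ge1$ be a known bound on the time for one step of the random walk $|\mP|$.
For example, $\frow=O(1)$ if the rows have $O(1)$ nonzero entries, or if $\M$ is the Laplacian of an unweighted graph given by adjacency lists.

\subsection{Previous Work}

For error $\eps\|\D^{-1}\vb\|_\infty$, an $\tO(\frow\gamma^{-3}\eps^{-2})$-time algorithm is given in \cite{AKP19} for SDD systems and in \cite[Theorem 1.4]{KWY26} for RDD systems.
For the weaker guarantee $\eps\|\xs\|_\infty$, the bound improves to $\tO(\frow\gamma^{-2}\eps^{-2})$ when $\A$, $\vb$, and $\vt$ are all nonnegative \cite[Theorem 1.5]{KWY26}.
Feng, Li, and Peng~\cite{FLP25} obtain this guarantee with $O(\kappa_\infty^3\eps^{-5}\log(\kappa_\infty/\eps))$ queries, where $\kappa_\infty=\|\M\|_\infty\|\M^{-1}\|_\infty$. For strictly dominant systems their bound is cubic in the inverse dominance margin.
The lower bounds are $\Omega(\gamma^{-2}/\log^3n)$ for $\eps=\Theta(1/\log n)$~\cite{AKP19}, and $\Omega(1/\eps)$ for constant $\gamma$ \cite[Theorem 1.11]{KWY26}.

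For RCDD systems with nonzero entries $\Omega(1)$, \cite[Theorem 1.8]{KWY26} achieves absolute error $\eps$ in time $O(\|\vb\|_0)+\tO(\frow^{1/3}\gamma^{-7/3}(\|\vb\|_1\|\vt\|_1/\eps)^{2/3})$.
A lower bound of $\Omega(1/\gamma)$ is known for effective resistance~\cite{YLL26}.
Recent progress on local push in undirected graphs is discussed in Section~\ref{sec:related}.

\subsection{Main Results for RDD Systems}

Our first theorem removes all sign restrictions from the quadratic bound.
It also covers systems with no gap, through the quantity $\kappa(\M):=\max_{\vzero\ne\y\in U}\|\y\|_\infty/\|(\I-\mP)\y\|_\infty$, which is finite for every RDD matrix.

\begin{theorem}\label{thm:upper}
Let $\M$ be RDD and $\eps\in(0,1)$. Suppose that one of the following holds, with the parameter known.
\begin{enumerate}
\item $\M$ has gap $\gamma$. Put $\Lambda:=\gamma^{-1}\log(n/\eps)$.
\item $\|\mP\|_\infty\le1-\gamma$. Put $\Lambda:=\gamma^{-1}$.
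\item $\kappa(\M)\le\kappa$. Put $\Lambda:=\kappa\log(2/\eps)$.
\end{enumerate}
Then $\vt^\top\xs$ can be estimated within error $\eps\|\vt\|_1\|\xs\|_\infty$ using $O(\Lambda^2\eps^{-2})$ queries and $O(\frow\Lambda^2\eps^{-2})$ time.
\end{theorem}

For invertible $\M$ we have $\kappa(\M)=\|\M^{-1}\D\|_\infty\le\kappa_\infty$, so case (3) improves the bound of \cite{FLP25} to $O(\kappa_\infty^2\eps^{-2}\log^2(2/\eps))$.

In all our lower bounds, $n$ exceeds a large absolute constant, and $\gamma$ and $\eps$ are below a small absolute constant. Otherwise the three parameters are arbitrary.
We call a matrix \emph{sparse} if it has $O(1)$ nonzero entries in each row.

\begin{theorem}\label{thm:lower2}
There is a sparse invertible SDD matrix $\M\in\R^{n\times n}$ with gap $\gamma$, and an index $o$, such that estimating $\xs(o)$ within error $\eps\|\xs\|_\infty$ requires reading $\Omega(\min\{n,\gamma^{-2}\eps^{-2}\log^2n\})$ entries of $\vb$. This holds even if $\M$ is known in advance.
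\end{theorem}

\begin{theorem}\label{thm:lower3}
Estimating a coordinate of $\xs$ within error $\eps\|\D^{-1}\vb\|_\infty$, for sparse invertible SDD matrices with gap $\gamma$, requires $\Omega(\min\{n,\gamma^{-3}\eps^{-2}\log^3n\})$ queries. This holds even if $\vb$ is known in advance.
\end{theorem}

In particular, the cubic bound of \cite[Theorem 1.4]{KWY26} cannot be improved for its own error measure, not even by a logarithmic factor.

\begin{corollary}\label{cor:tight}
In the same range of parameters, the query complexity of estimating one coordinate of an RDD system with gap $\gamma$ is
\[
\Theta\Big(\min\Big\{n,\frac{\log^2n}{\gamma^2\eps^2}\Big\}\Big)\ \text{for error }\eps\|\xs\|_\infty,\qquad
\Theta\Big(\min\Big\{n,\frac{\log^3n}{\gamma^3\eps^2}\Big\}\Big)\ \text{for error }\eps\|\D^{-1}\vb\|_\infty.
\]
\end{corollary}

\subsection{Main Results for Local Push and RCDD Systems}

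For a CDD matrix and $\alpha\in(0,1/2]$, define $\mR:=\alpha(\I-(1-\alpha)\A\D^{-1})^{-1}$.
When $\M$ is a directed Laplacian, $\mR\vmu$ is the Personalized PageRank vector with source $\vmu$.
Forward Push~\cite{ACL07} approximates it, up to a residue of at most $r\vd$, in time $O(\|\vmu\|_1/(\alpha r))$.
We almost remove the factor $1/\alpha$.

\begin{theorem}\label{thm:push}
Let $\M$ be CDD, with nonzero entries of absolute value at least $1$. Let $r>0$, let $\vmu\in\R^n$ be given as a list, and put $V:=\max\{2,\|\vmu\|_1/r\}$.
A Las Vegas algorithm computes vectors $\p$ and $\vrho$ with
\[
\mR\vmu=\p+\mR\vrho,\qquad|\vrho|\le r\vd,\qquad\|\p\|_1\le\|\vmu\|_1,\qquad\vol(\supp\p)\le4V.
\]
If $\A$ and $\vmu$ are nonnegative, then so are $\p$ and $\vrho$.
The algorithm makes $O(\|\vmu\|_0+V)$ queries, and its expected running time is
\[
O(\|\vmu\|_0)+V^{1+o(1)}\,2^{O\left(\sqrt{\log V\log\log(4/\alpha)}\right)}\polylog(2/\alpha)=O(\|\vmu\|_0)+V\,(V/\alpha)^{o(1)}.
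\]
\end{theorem}

\begin{theorem}\label{thm:rcdd}
Let $\M$ be RCDD with gap $\gamma\le1/2$ and nonzero entries of absolute value at least $1$. Let $\vb$ be given as a list, and let $\eps\le\|\vb\|_1\|\vt\|_1$. Put
\[
T:=\frow^{1/3}\,\gamma^{-1}\big(\|\vb\|_1\|\vt\|_1/\eps\big)^{2/3}.
\]
Then $\vt^\top\xs$ can be estimated within error $\eps$ in time $O(\|\vb\|_0)+T^{1+o(1)}\polylog n$.
The number of queries is $O(\|\vb\|_0+T\log^5(nT))$. If only queries are counted, one may take $\frow=1$.
\end{theorem}

\begin{theorem}\label{thm:lowerR}
Estimating an entry of $\M^{-1}$ within error $\eps$ requires $\Omega(\min\{n,\gamma^{-1}\eps^{-2/3}\})$ queries, even for sparse invertible SDD matrices with gap $\gamma$ whose nonzero entries have absolute value at least $1$.
\end{theorem}

\subsection{Technical Overview}

The estimator in Theorem~\ref{thm:upper} is the classical one: it adds up $\vc$ along a signed random walk.
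The expected remainder of this sum is at most $2\|\xs\|_\infty$ at every step. Its variance is therefore linear, rather than quadratic, in the length of the walk.

The hard instances for Theorems~\ref{thm:lower2} and~\ref{thm:lower3} have $\Theta(\log n)$ levels, each of which takes time $1/\gamma$ to cross.
For Theorem~\ref{thm:lower2} we hide a small bias in a noisy vector $\vb$.
Independent noise need not keep $\|\xs\|_\infty$ bounded on a sparse graph, so we put the noise in the solution instead.
The entries of $\vb$ are then dependent, and we bound the advantage of an adaptive algorithm by a change of variables that depends on its queries.
For Theorems~\ref{thm:lower3} and~\ref{thm:lowerR} we build a gadget that acts as one signed edge, but whose sign takes $\Omega(1/\gamma)$ queries to find.

Our push algorithm alternates a recursive call, which spreads the excess residue, with a linear solve on the explored set.
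A maximal inequality shows that, once the excess is spread out, the solve multiplies the iterate by a constant factor on a large set. This can happen only a few times. The argument does not use symmetry.

\subsection{Future Directions}

For RCDD systems our bounds are not tight up to constants. Logarithmic factors remain in the number of queries, and a factor $T^{o(1)}$ remains in the time.
Removing the latter would follow from a version of Theorem~\ref{thm:push} with polylogarithmic overhead, which \cite{CWY26} pose as a problem for undirected graphs.
Also, our hard instances are weighted, and we do not determine the logarithmic factors for unweighted Laplacians.

\subsection{Paper Organization}

Sections~\ref{sec:prelim} and~\ref{sec:related} contain preliminaries and related work.
Section~\ref{sec:walk} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves the lower bounds for RDD systems.
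Section~\ref{sec:push} presents the push algorithm, and Section~\ref{sec:bidir} proves the two theorems on RCDD systems.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Solution and Its Truncation}

Let $\M$ be RDD. The powers of $\mP$ are bounded, so $\R^n=\ker(\I-\mP)\oplus U$.
Since $\vc\in U$, there is a unique $\xs\in U$ with $(\I-\mP)\xs=\vc$. Telescoping gives
\begin{equation}\label{eq:tel}
\xs-\bP^L\xs=\frac12\sum_{\ell<L}\bP^\ell\vc .
\end{equation}
The eigenvalues of $\bP$ on $U$ have the form $(1+\lambda)/2$ with $|\lambda|\le1$ and $\lambda\ne1$. Hence $\bP^L\xs\to\vzero$, and $\xs$ is the series that defines the solution in \cite{KWY26}.

Let $\Xi:=n^{2C+1}\ge\vol([n])/\min_vd_v$. For every $p$, the ratio $\|\D^{1/p}\y\|_p/\|\y\|_\infty$ varies by a factor of at most $\Xi$ as $\y$ varies. So if $\M$ has gap $\gamma$, then
\begin{equation}\label{eq:trunc}
\|\bP^L\xs\|_\infty\le\Xi e^{-\gamma L}\|\xs\|_\infty .
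\end{equation}
Put $L_0:=\lceil\gamma^{-1}\ln(2\Xi)\rceil$. Then \eqref{eq:tel} and \eqref{eq:trunc} give the second inequality in
\begin{equation}\label{eq:compare}
\tfrac12\|\vc\|_\infty\le\|\xs\|_\infty\le L_0\|\vc\|_\infty .
\end{equation}
The first holds for every RDD system, because $\|\I-\mP\|_\infty\le2$.

\paragraph{Remark.}
We use the gap only as a promise. Contrary to \cite[Theorem 1.2]{KWY26}, an RDD matrix need not have a positive gap.
For $\M=\left(\begin{smallmatrix}4&-4\\0&1\end{smallmatrix}\right)$ and $\y=(4^{-1/p},1)^\top$, the first entry of $\bP\y$ is at least $2^{-1/p}$. Thus $\|\D^{1/p}\bP\y\|_p\ge2^{1/p}=\|\D^{1/p}\y\|_p$ for every $p$.

\subsection{Signed Random Walks}

The \emph{signed walk} starts at $X_0\sim|\vt|/\|\vt\|_1$, with $\sigma_0$ the sign of $\vt(X_0)$.
From $v$ it moves to $u$ with probability $|\mP(v,u)|$, and multiplies $\sigma$ by the sign of $\mP(v,u)$.
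With the remaining probability it stops, and $\sigma=0$ from then on.
If $\mathcal F_\ell$ denotes the history up to time $\ell$, then
\begin{equation}\label{eq:walk}
\E[\sigma_{\ell+j}\,\y(X_{\ell+j})\mid\mathcal F_\ell]=\sigma_\ell\,(\mP^j\y)(X_\ell),
\qquad \|\vt\|_1\E[\sigma_j\,\y(X_j)]=\vt^\top\mP^j\y .
\end{equation}

\subsection{Known Tools}

\begin{theorem}[{\cite[Theorem 2]{AJSS19}, with the solver of \cite{CKP17}}]\label{thm:solver}
Let $\Q\ge0$ have spectral radius less than $1$. Let $m$ bound its dimension and its number of nonzero entries, and let $K$ bound $\|(\I-\Q)^{-1}\|_1$ and $\|(\I-\Q)^{-1}\|_\infty$.
Given $\f$ and $\zeta\in(0,1/2)$, one can compute $\w$ with $\|(\I-\Q)\w-\f\|_2\le\zeta\|\f\|_2$ in expected time $m^{1+o(1)}\polylog(K/\zeta)$.
\end{theorem}

This Las Vegas form follows from the original by checking the residual and repeating.

For every square $N_0$ there is an $8$-regular multigraph on $N_0$ vertices whose nontrivial eigenvalues have absolute value at most $5\sqrt2$ \cite[Theorem 8.2]{HLW06}.
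A constant power of its walk matrix is a sparse symmetric stochastic matrix $\mH$, with nonzero entries $\Omega(1)$, such that
\begin{equation}\label{eq:expander}
\|\mH-\J\|_2\le1/32,\qquad\text{where }\J:=\vone\vone^\top/N_0 .
\end{equation}

We also use two standard facts about testing. For $\delta\le1/2$, the KL divergence between random signs of means $\delta$ and $-\delta$ is at most $3\delta^2$.
By Pinsker's inequality, two equally likely hypotheses at KL divergence $\Delta$ can be told apart with probability at most $\frac12+\sqrt{\Delta/8}$.

\section{Other Related Work}\label{sec:related}

Summing along a random walk goes back to von Neumann and Ulam~\cite{FL50} and Wasow~\cite{Was52}, and it is the estimator of \cite{AKP19}.
Bounding the variance of such a sum through the value function is familiar from reinforcement learning~\cite{AMK13}.
That paper also proves a lower bound of the form $\gamma^{-3}\eps^{-2}$, but there the transition probabilities can only be sampled, whereas our queries reveal entire rows.

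Local push on \emph{undirected} graphs was recently accelerated.
In the notation of Theorem~\ref{thm:push}, Wei and Yang~\cite{WY26} obtained time $\tO(V^2)$ by solving linear systems on a growing active set.
Cui, Wei, and Yang~\cite{CWY26} and Zhou~\cite{Zho26} obtained $\tO(V/\sqrt\alpha)$.
The closest work is that of Li, Xu, Yang, and Zhou~\cite{LXYZ26}, who obtain $V^{1+o(1)}$ on unweighted undirected graphs, assuming exact linear solves.
They recurse on smaller sets that retain a larger residue, and they count how often an entry of the iterate can double. Our algorithm shares both ideas.
What Theorem~\ref{thm:push} adds is the extension to asymmetric and signed matrices, an analysis with inexact solves, and a short proof.
The underlying process is the divisible sandpile~\cite{LP09}, and the key inequality is a form of Hopf's maximal ergodic lemma~\cite{Gar65}.

The bidirectional method comes from \cite{LBG16}.
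In Section~\ref{sec:bidir} we expand the solution in powers of a PageRank matrix, an idea used in \cite{CWY26} for effective resistance.
A revised version of that paper also treats the query complexity of effective resistance, and we claim no priority for that special case.

\section{Random-Walk Sampling}\label{sec:walk}

Let $H$ be a bounded random nonnegative integer, independent of the signed walk, and define
\[
Z:=\|\vt\|_1\sum_{\ell<H}\sigma_\ell\,\vc(X_\ell),\qquad\Lambda_H:=\E\sum_{\ell<H}|\sigma_\ell| .
\]
One sample of $Z$ takes $O(1+\Lambda_H)$ steps in expectation.

\begin{lemma}\label{lem:var}
We have $\E Z=\vt^\top(\xs-\E[\mP^H]\xs)$ and $\E Z^2\le4\Lambda_H\|\vt\|_1^2\|\vc\|_\infty\|\xs\|_\infty$.
\end{lemma}

\begin{proof}
Condition on $H$, and let $Y_\ell:=\sigma_\ell\vc(X_\ell)$. By \eqref{eq:walk} and $\vc=(\I-\mP)\xs$,
\[
\E\Big[\sum_{\ell\le j<H}Y_j\ \Big|\ \mathcal F_\ell\Big]=\sigma_\ell\,(\xs-\mP^{H-\ell}\xs)(X_\ell).
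\]
The case $\ell=0$ gives the mean. The right-hand side has absolute value at most $2\|\xs\|_\infty$, so
\[
\E\Big(\sum_{\ell<H}Y_\ell\Big)^2\le2\sum_{\ell<H}\E\Big[Y_\ell\sum_{\ell\le j<H}Y_j\Big]\le4\|\xs\|_\infty\|\vc\|_\infty\sum_{\ell<H}\E|\sigma_\ell| .
\]
Averaging over $H$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In each case we choose $H$ so that $\Lambda_H=O(\Lambda)$ and $\|\E[\mP^H]\xs\|_\infty\le\frac\eps2\|\xs\|_\infty$.

In case (1), let $H$ be binomial with parameters $L:=\lceil\gamma^{-1}\ln(2\Xi/\eps)\rceil$ and $1/2$. Then $\E[\mP^H]=\bP^L$, and \eqref{eq:trunc} applies.

In case (2), let $H:=\lceil\gamma^{-1}\ln(2/\eps)\rceil$. Since $\E|\sigma_\ell|\le(1-\gamma)^\ell$, we have $\Lambda_H\le1/\gamma$.

In case (3), let $m:=\lceil4\kappa\rceil$ and $\mathbf C:=\frac1m\sum_{j<m}\mP^j$. For $\y\in U$ we have $\mathbf C\y\in U$ and
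\[
\|\mathbf C\y\|_\infty\le\kappa\|(\I-\mP)\mathbf C\y\|_\infty=\frac\kappa m\|(\I-\mP^m)\y\|_\infty\le\frac12\|\y\|_\infty .
\]
Let $H$ be the sum of $k:=\lceil\log_2(2/\eps)\rceil$ independent uniform elements of $\{0,\dots,m-1\}$, so that $\E[\mP^H]=\mathbf C^k$.

By Lemma~\ref{lem:var} and \eqref{eq:compare}, $\E Z^2=O(\Lambda\|\vt\|_1^2\|\xs\|_\infty^2)$.
By Chebyshev's inequality, the average of $O(\Lambda/\eps^2)$ samples is within $\frac\eps2\|\vt\|_1\|\xs\|_\infty$ of $\E Z$ with probability at least $7/8$.
The expected number of steps is $O(\Lambda^2/\eps^2)$. Aborting at eight times this bound adds at most $1/8$ to the failure probability.
\end{proof}

\section{Lower Bounds for RDD Systems}\label{sec:lower}

Each hard instance depends on a uniformly random sign $\theta$. We show that, with probability at least $0.98$, the instance is valid and every accurate estimate has sign $\theta$.
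A correct algorithm therefore guesses $\theta$ with probability greater than $0.7$, and by averaging we may assume that it is deterministic.
Instances with fewer than $n$ unknowns are padded with an identity block on which $\vb$ vanishes.

We describe SDD matrices as \emph{networks}. An edge $uv$ of weight $w$ and sign $\sigma$ contributes $w(\y(u)-\sigma\y(v))^2$ to $\y^\top\M\y$. A \emph{ground edge} of weight $w$ at $v$ contributes $w\,\y(v)^2$. Signs are $+1$ unless stated otherwise.

\begin{lemma}\label{lem:levels}
Suppose that the vertices of a network have integer levels, and that edges join equal or adjacent levels.
Suppose that each vertex $v$ has total weight at most $w_v$ to the previous level, and at least $2w_v$ to the next level and the ground together.
Then $\M\succeq\frac16\diag(w_v)$.
\end{lemma}

\begin{proof}
Replacing $\y$ by $|\y|$ and all signs by $+1$ does not increase $\y^\top\M\y$, so assume that all signs are $+1$.
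Let $\vpsi(v):=(3/4)^{\mathrm{level}(v)}$. Then $(\M\vpsi)(v)\ge(\frac24-\frac13)w_v\vpsi(v)=\frac16w_v\vpsi(v)$.
Hence $\diag(\vpsi)(\M-\frac16\diag(w_v))\diag(\vpsi)$ is symmetric, with nonpositive off-diagonal entries and nonnegative row sums. Such a matrix is positive semidefinite.
\end{proof}

\subsection{Error Relative to the Solution}

We first show that a small shift is hard to detect in bounded, weakly dependent noise.
Let $\varphi(u):=\frac8{3\pi}\cos^4u$ for $|u|<\pi/2$, and $\varphi(u):=0$ elsewhere. This is a probability density with mean $0$ and variance less than $1$.

\begin{lemma}\label{lem:noise}
Let $\F\in\R^{N\times N}$ satisfy $\|\F-\I\|_4\le1/2$, and let $\vxi$ have independent coordinates of density $\varphi$.
An algorithm that adaptively reads $q$ coordinates of $\F\vxi+\theta\delta\vone$ guesses $\theta$ with probability at most $\frac12+3\delta(qN)^{1/4}$.
\end{lemma}

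\begin{proof}
For $\z\in\R^N$, let $S(\z)$ be the set of coordinates read on input $\F\z$, and let $G(\z)$ be the resulting guess.
For a set $S$ of size at most $q$, define $\h_S:=\delta\,(\F_{SS})^{-1}\vone$, extended by zero.
Since $\|\F_{SS}-\I\|_4\le1/2$, this is well defined and $\|\h_S\|_4\le2\delta q^{1/4}$.

The inputs $\F\vxi+\theta\delta\vone$ and $\F(\vxi+\theta\h_S)$ agree on $S$. So the algorithm reads exactly $S$ and guesses $s$ on one of them if and only if it does so on the other.
Let $p$ be the density of $\vxi$. Substituting $\z=\vxi+\theta\h_S$ and summing over $S$ gives
\[
\Pr\{\text{the guess is }s\mid\theta\}=\int_{G(\z)=s}p_\theta(\z)\,d\z,\qquad p_\theta(\z):=p\big(\z-\theta\h_{S(\z)}\big).
\]
In particular, $p_+$ and $p_-$ are probability densities.
Put $\beta:=\int\sqrt{p_+p_-}$. Their total variation distance is at most $\sqrt{1-\beta^2}\le\sqrt{2(1-\beta)}$, so the success probability is at most $\frac12+\sqrt{(1-\beta)/2}$.

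For $|u|<\pi/2$ and every real $a$, we claim that
\[
\sqrt{\varphi(u-a)\varphi(u+a)}\ge\varphi(u)\big(1-2a^2/\cos^2u\big)_+ .
\]
This is trivial if $|a|\ge\cos u$. Otherwise $|a|<\pi/2-|u|$, and the claim follows from $\cos(u-a)\cos(u+a)=\cos^2u-\sin^2a$.
Multiplying over the coordinates and applying the Cauchy--Schwarz inequality,
\[
1-\beta\le2\E\sum_j\frac{\h_{S(\vxi)}(j)^2}{\cos^2\vxi(j)}\le8\delta^2\sqrt q\;\E\Big(\sum_j\cos^{-4}\vxi(j)\Big)^{1/2}\le8\delta^2\sqrt{8qN/3},
\]
because $\E\cos^{-4}\vxi(j)=8/3$. Thus $1-\beta\le14\delta^2\sqrt{qN}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower2}]
We may assume that $\gamma\ge1/n$, since the claimed bound is already $\Omega(n)$ at $\gamma=1/n$. We also assume that $g:=36\gamma\le1/12$ and $\eps\le1/5$.
Let $K:=\lfloor\log_2n\rfloor$, and let $N_0$ be the largest power of $4$ such that
\[
N:=KN_0\le\min\{n/2,\ K^2/(g\eps)^2\}.
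\]
It suffices to prove a lower bound of $\Omega(N)$.

\emph{The matrix.}
Take $K$ layers, each a copy of $[N_0]$. Inside layer $j$, distinct vertices $u,v$ are joined with weight $2^j\mH(u,v)$, where $\mH$ is as in \eqref{eq:expander}.
Each vertex of layer $j$ is joined with weight $g2^j$ to its copy in layer $j+1$, or to the ground if $j=K$.
Finally, add a complete binary tree with root $o$ and edge weights $g$, whose leaves are the vertices of layer $1$.

Lemma~\ref{lem:levels} applies with $w_v=g2^{j-1}$ in layer $j$ and $w_v=g$ in the tree.
Since $d_v\le3w_v/g$, we get $\M\succeq\frac g{18}\D$. So $\M$ is invertible and has gap $\gamma$.

The vector $\vb$ will vanish on the internal vertices of the tree. The values of $\xs$ there are then convex combinations of its values on layer $1$, and by symmetry $\xs(o)$ is their average.
Eliminating these vertices replaces the tree by $g\T$, where $\T$ is a Laplacian on layer $1$ with diagonal entries at most $1$.
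Let $\M'$ be the resulting $N\times N$ matrix, and let $\W$ be diagonal with entry $2^j$ on layer $j$.
With $\mH$ and $\J$ acting on each layer separately,
\[
\W^{-1}\M'=\I-\mH+\mE,
\]
where $\mE$ collects $g\T/2$, the edges between layers, and the ground edges.
All absolute row and column sums of $\mE$ are at most $3g$.
The Riesz--Thorin theorem gives $\|\mE\|_4\le3g\le1/4$ and $\|\mH-\J\|_4\le(\|\mH-\J\|_2\|\mH-\J\|_\infty)^{1/2}\le1/4$.
Hence $\F:=\W^{-1}\M'+\J$ satisfies $\|\F-\I\|_4\le1/2$.

\emph{The right-hand side.}
On the layers, put $\vb:=\W(\F\vxi+\theta\delta\vone)$ with $\delta:=100/\sqrt N$.
The diagonal entries of $\F$ are at least $1/2$, so each coordinate of $\F\vxi$ has density at most $2$. With probability $1-O(1/n)$, all these entries of $\vb$ therefore have absolute value at least $n^{-2}$, as the model requires.

Let $\bar\xi_j$ be the average of $\vxi$ on layer $j$. On the layers, $\y:=\xs-\vxi$ solves $\W^{-1}\M'\y=\J\vxi+\theta\delta\vone$, whose right-hand side is constant on each layer.
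So $\y$ takes a constant value $y_j$ on layer $j$. Summing the equations of the first $k$ layers gives $g2^k(y_k-y_{k+1})=\sum_{i\le k}2^i(\bar\xi_i+\theta\delta)$, where $y_{K+1}=0$. Thus
\begin{equation}\label{eq:yj}
y_j=\frac1g\sum_{k=j}^K\sum_{s=0}^{k-1}2^{-s}\big(\bar\xi_{k-s}+\theta\delta\big).
\end{equation}
Put $\eta:=K/(g\sqrt N)\ge\eps$.
By Kolmogorov's inequality, with probability at least $0.99$, all partial sums $\sum_{i\le k}\bar\xi_i$ have absolute value at most $10\sqrt{K/N_0}=10g\eta$. Assume that this holds.
For fixed $s$, the $\bar\xi$ terms in \eqref{eq:yj} form a sum over an interval, so together they contribute at most $40\eta$ in absolute value.
The $\delta$ terms contribute at most $200\eta$ in absolute value, and for $j=1$ they contribute at least $100\eta$, with sign $\theta$.
Also $|\bar\xi_1|\le\eta$. Therefore
\[
\theta\,\xs(o)=\theta(\bar\xi_1+y_1)\ge59\eta>\eps\big(\pi/2+240\eta\big)\ge\eps\|\xs\|_\infty .
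\]
So an accurate estimate has sign $\theta$. If the algorithm reads $q$ entries of $\vb$, Lemma~\ref{lem:noise} gives $0.7\le\frac12+300(q/N)^{1/4}$, that is, $q=\Omega(N)$.
\end{proof}

\paragraph{Remark.}
Case (2) of Theorem~\ref{thm:upper} is also tight, up to the cap at $n$, by a simpler dense example.
Let $N:=\min\{n,\lfloor(\gamma\eps)^{-2}\rfloor\}$ and $\M:=\I-(1-\gamma)\vone\vone^\top/N$.
Let $\vb(o)=0$, and let the other entries be independent signs of mean $20\theta/\sqrt N$.
If $\bar b$ is the average entry, then $\xs=\vb+\frac{1-\gamma}\gamma\bar b\vone$.
With probability at least $0.99$ we have $\theta\xs(o)\ge8\eps$, and so $\theta\xs(o)>\eps(1+|\xs(o)|)\ge\eps\|\xs\|_\infty$.
Each query adds $O(1/N)$ to the KL divergence, so $\Omega(N)$ queries are needed.
Here $\kappa(\M)\le1/\gamma$, so case (3) is tight up to a factor $\log^2(2/\eps)$.

\subsection{Hidden Edges}

Let $m=2^h\ge2$ and $\lambda:=1+2\sum_{k<h}(2/3)^k<7$.
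To \emph{hide} an edge $uv$ of weight $w$ and sign $\sigma$, replace it by two complete binary trees of depth $h$, rooted at $u$ and $v$.
A tree edge whose lower endpoint has height $k$ gets weight $\lambda w(3/2)^k$.
Choose $i\in[m]$ uniformly at random, and join the $i$-th leaves of the two trees by a \emph{bridge} of weight $\lambda w$ and sign $\sigma$.
This gadget has fewer than $4m$ vertices and total weight at most $(8m+1)\lambda w\le60mw$. Its unique path from $u$ to $v$ has resistance exactly $1/w$.

\begin{lemma}\label{lem:hide}
Let $\M_0$ be a network with diagonal $\D_0$ and $\M_0\succeq\D_0/100$.
Form $\M$ by hiding some edges, and by attaching to some vertices $v$ one new pendant vertex with an edge of weight at most $m\D_0(v,v)$.
Then the Schur complement of $\M$ onto the original vertices is $\M_0$, and $\M$ has gap $c_0/m$ for an absolute constant $c_0>0$.
\end{lemma}

\begin{proof}
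Let $\mathcal E_e$ be the contribution to $\y^\top\M\y$ of the gadget replacing $e=uv$.
Its minimum over the new coordinates is $w(\y(u)-\sigma\y(v))^2$, and the minimum for a pendant edge is $0$. This proves the first claim.
Writing $\y_0$ for the restriction of $\y$ to the original vertices, it also gives $\y_0^\top\D_0\y_0\le100\,\y^\top\M\y$.

Every vertex $a$ of the gadget is joined to $u$ or $v$ by a positive path of resistance at most $1/w$. By the Cauchy--Schwarz inequality, $\y(a)^2\le2(\y(u)^2+\y(v)^2+\mathcal E_e/w)$.
The gadget thus contributes at most $240m\,(w\y(u)^2+w\y(v)^2+\mathcal E_e)$ to $\y^\top\D\y$.
A pendant edge $vv'$ of weight $w'$ contributes at most $3w'\y(v)^2+2w'(\y(v)-\y(v'))^2$.
Summing, $\y^\top\D\y\le244m\,(\y_0^\top\D_0\y_0+\y^\top\M\y)=O(m)\,\y^\top\M\y$.
\end{proof}

\begin{lemma}\label{lem:search}
Suppose that a network has $BK$ independently hidden edges, arranged in $B$ groups of size $K$.
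Given $\theta$, the groups are independent, the product of the signs in a group has mean $\theta\delta$ with $\delta\le1/2$, and the signs are uniform subject to their product.
The rest of the input is fixed. Then $q$ queries suffice to guess $\theta$ with probability at most $\frac12+2\delta\sqrt{q/(Km)}$.
\end{lemma}

\begin{proof}
A query to the $i$-th leaf of either tree of a gadget reveals whether the bridge is at position $i$ and, if so, its sign. All other queries have fixed answers. We may assume that no position is tested twice.

Each of the first $m/2$ tests in a gadget finds the bridge with conditional probability at most $2/m$. At most $2q/m$ gadgets are tested more often than that.
So the expected number of bridges found is at most $4q/m$, and the expected number of groups in which all bridges are found is at most $4q/(Km)$.

Given the past, the location of a bridge has the same distribution for both values of $\theta$. So does its sign, unless it is the last unknown sign of its group. In that case the divergence is at most $3\delta^2$.
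By the chain rule, the KL divergence of the transcripts is at most $12\delta^2q/(Km)$, and Pinsker's inequality applies.
\end{proof}

\subsection{Error Relative to the Right-Hand Side}

\begin{proof}[Proof of Theorem~\ref{thm:lower3}]
Let $K:=\lfloor\log_2n\rfloor$, and let $m$ and then $B$ be the largest powers of $2$ with
\[
m\le\min\{c_0/\gamma,\ n/(10^5K)\},\qquad B\le\min\{(Km/\eps)^2,\ n/(20Km)\}.
\]
Then $m\ge2$, $B\ge1600$, and $BKm=\Omega(\min\{n,\gamma^{-3}\eps^{-2}\log^3n\})$.

To build $\M_0$, start with a complete binary tree with root $o$, unit weights, and $B$ leaves.
From each leaf $v_0$ grow a path $v_0,v_1,\dots,v_{2K}$, in which $v_{j-1}v_j$ has weight $2^j$. Ground $v_{2K}$ with weight $2^{2K+1}$.
The first $K$ edges of each path form a group, with signs distributed as in Lemma~\ref{lem:search} for $\delta:=20/\sqrt B$.
Lemma~\ref{lem:levels} gives $\M_0\succeq\D_0/18$.

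Now hide the first $K$ edges of every path. For $K<j\le2K$, attach to $v_j$ a pendant edge of weight $m2^j$, and put $\vb(v_j):=m2^j$. All other entries of $\vb$ are $0$.
The resulting matrix is sparse and has dimension at most $n$, and $\|\D^{-1}\vb\|_\infty\le1$.
By Lemma~\ref{lem:hide} it has gap $\gamma$, and we may compute $\xs(o)$ using $\M_0$.

Let $\pi_i$ be the product of the signs on path $i$.
Multiply each path variable by the product of the signs between it and the tree. This makes all edges positive and multiplies $\vb$ on path $i$ by $\pi_i$.
By linearity and symmetry, $\xs(o)=X\cdot\frac1B\sum_i\pi_i$, where $X$ is the value at $o$ when all $\pi_i=1$.
In that case no current flows in the tree, and all current flows along the paths to the ground.
For $K<j\le2K$, the edge leaving $v_j$ has weight $2^{j+1}$ and carries current at least $m2^j$. Hence $X\ge Km/2$.

By Chebyshev's inequality, $\frac\theta B\sum_i\pi_i\ge10/\sqrt B$ with probability at least $0.99$. In that event $\theta\xs(o)\ge5Km/\sqrt B>\eps$.
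Lemma~\ref{lem:search} now gives $q=\Omega(Km/\delta^2)=\Omega(BKm)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The lower bounds are Theorems~\ref{thm:lower2} and~\ref{thm:lower3}.
Since $n$ queries reveal the whole input, for the upper bounds we may assume that $1/(\gamma\eps)\le n$.
The first one is then Theorem~\ref{thm:upper}(1).
The second is \cite[Theorem 1.4]{KWY26}, and it also follows from Lemma~\ref{lem:var}.
Indeed, let $H$ be binomial with $L:=\lceil\gamma^{-1}\ln(2\Xi L_0/\eps)\rceil=O(\gamma^{-1}\log n)$ trials.
By \eqref{eq:trunc} and \eqref{eq:compare}, the bias is at most $\frac\eps2\|\vc\|_\infty$ and the variance is $O(L^2\|\vc\|_\infty^2)$. So $O(L^2/\eps^2)$ walks of length at most $L$ suffice.
\end{proof}

\section{The Local Push Method}\label{sec:push}

Let $\Q:=(1-\alpha)\A\D^{-1}$. Until the end of the section we assume that $\A\ge0$ and $\vmu\ge\vzero$.
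Then $\Q\ge0$ has column sums at most $1-\alpha$. Moreover $d_v\ge1$, and column $v$ of $\Q$ has at most $d_v$ nonzero entries.

\subsection{Description and Properties of the Algorithm}

Algorithm~\ref{alg:spread} takes a vector $\vmu$ and a threshold $\tau$. It maintains an iterate $\z\ge\vzero$ and its \emph{residue} $\vrho=\vmu-(\I-\Q)\z$.
We call $(\vrho-\tau\vd)_+$ the \emph{excess}, and we call $v$ \emph{saturated} if $\vrho(v)\ge\tau d_v$.
The algorithm reduces the mass of the excess to $\|\vmu\|_1/4$. It uses a global parameter $k\ge2$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\spread(\vmu,\tau)$}\label{alg:spread}
$\z\gets\vzero$, $\vrho\gets\vmu$, $\eta\gets\alpha\tau/(2000k)$\;
\While{$\|(\vrho-\tau\vd)_+\|_1>\|\vmu\|_1/4$}{
$\va\gets(\vrho-\tau\vd)_+$\;
$\z\gets\z+\spread(\va,k\tau)$, and update $\vrho$\label{line:rec}\;
$S\gets\{v:\vrho(v)\ge\tau d_v\}$, $\f\gets(\vrho-\tau\vd)_+$\;
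find $\w\in\R^S$ with $\|(\I-\Q_{SS})\w-(\f_S-\eta\vone)\|_\infty\le\eta$\label{line:solve}\;
$\z\gets\z+\w_+$, and update $\vrho$\label{line:sweep}\;
}
\Return $\z$\;
\end{algorithm}

The \emph{size} of a call is $V_\tau:=\|\vmu\|_1/\tau$.
If $V_\tau\le1$, there is no excess and the call returns at once. Otherwise, its recursive calls have size at most $V_\tau/k$.
We prove the next two lemmas together, by induction on the depth of the recursion.

\begin{lemma}\label{lem:inv}
During a call, $\min\{\vrho,\tau\vd\}$ never decreases, $\|\vrho\|_1$ never increases, and $\|\vrho\|_1+\alpha\|\z\|_1\le\|\vmu\|_1$.
The saturated set has volume at most $V_\tau$. After each update, it contains $\supp\z$ and the index of every column read by the call or its descendants.
\end{lemma}

\begin{proof}
We claim that each update adds to $\z$ a vector $\y\ge\vzero$ such that $(\I-\Q)\y$ is at most the current excess.
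In line~\ref{line:rec}, this holds because the recursive call ends with a nonnegative residue.
In line~\ref{line:sweep}, if $\w(v)>0$, then $((\I-\Q)\w_+)(v)\le((\I-\Q_{SS})\w)(v)\le\f(v)$. At every other $v$, the left-hand side is at most $0$.

The claim shows that $\min\{\vrho,\tau\vd\}$ never decreases. In particular $\vrho\ge\vzero$, and saturated vertices stay saturated.
The statements on norms follow from $\vone^\top(\I-\Q)\y\ge\alpha\|\y\|_1$, and the volume bound follows from $\|\vrho\|_1\le\|\vmu\|_1$.
Finally, a vertex saturated in the recursive call has residue at least $k\tau d_v$ when that call returns, so it is saturated in the caller.
\end{proof}

\begin{lemma}\label{lem:rounds}
The loop runs at most $5+500k\ln(1+1/\alpha)$ times.
\end{lemma}

\begin{proof}
We use the nondecreasing potential
\[
\Phi(\z):=\sum_vd_v\ln\Big(1+\frac{\z(v)}{\tau d_v}\Big).
\]
By Lemma~\ref{lem:inv}, $\vol(\supp\z)\le V_\tau$ and $\|\z\|_1\le\tau V_\tau/\alpha$. So Jensen's inequality gives $\Phi\le V_\tau\ln(1+1/\alpha)$.

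The mass of the excess never increases. Since $(3/4)^5<1/4$, at most five iterations have $\|\f\|_1<\frac34\|\va\|_1$.
We show that every other iteration raises $\Phi$ by at least $V_\tau/(500k)$.

Fix such an iteration, and consider $\z$ and $\vrho$ just after line~\ref{line:rec}.
Let $\va'$ be the final residue of the recursive call. Then $\f\le\va'$ and $\|(\va'-k\tau\vd)_+\|_1\le\|\va\|_1/4$.
Hence $\boldsymbol\nu:=\min\{\f,k\tau\vd\}$ satisfies
\begin{equation}\label{eq:nu}
\|\boldsymbol\nu\|_1\ge\|\f\|_1-\|\va\|_1/4\ge\|\va\|_1/2\ge\|\vmu\|_1/8 .
\end{equation}

Let $\w^\ast:=(\I-\Q_{SS})^{-1}\f_S$, extended by zero, and note that $\w^\ast\ge\f\ge\boldsymbol\nu$.
Put $\y:=\z/16-\w^\ast$ and $Y:=\{v:\y(v)>0\}\subseteq S$. Since $\Q\ge0$ has column sums at most $1$,
\[
\sum_{v\in Y}\big((\I-\Q)\y\big)(v)\ge\|\y_+\|_1-\|\Q\y_+\|_1\ge0 .
\]
On $S$ we have $(\I-\Q)\y=(\vmu-\vrho)/16-\f\le\vmu/16-\f$. Therefore $\sum_{v\in Y}\f(v)\le\|\vmu\|_1/16$, and \eqref{eq:nu} gives
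\[
\sum_{v\in S\setminus Y}\boldsymbol\nu(v)\ge\|\vmu\|_1/16 .
\]
For $v\in S\setminus Y$, let $s_v:=\boldsymbol\nu(v)/(k\tau d_v)\in[0,1]$.
We have both $\w^\ast(v)\ge\z(v)/16$ and $\w^\ast(v)\ge s_v\tau d_v$, so $\w^\ast(v)\ge s_v(\z(v)+\tau d_v)/17$. It follows that
\[
\Phi(\z+\w^\ast)-\Phi(\z)\ge\sum_{v\in S\setminus Y}d_v\ln\Big(1+\frac{s_v}{17}\Big)\ge\sum_{v\in S\setminus Y}\frac{d_vs_v}{18}\ge\frac{V_\tau}{288k}.
\]
It remains to account for the solver error. Since $\|(\I-\Q_{SS})^{-1}\|_1\le1/\alpha$ and $|S|\le V_\tau$,
\[
\|\w_+-\w^\ast\|_1\le\|\w-\w^\ast\|_1\le2\eta V_\tau/\alpha=\tau V_\tau/(1000k).
\]
On nonnegative vectors, $\Phi$ is $(1/\tau)$-Lipschitz in the $1$-norm. So the actual increase is at least $(\frac1{288}-\frac1{1000})V_\tau/k\ge V_\tau/(500k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:push}}

\begin{proof}
\emph{Cost of one call.}
Consider a call of size at most $V$, and charge the initial scan of an input vector to the caller.
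We store $\vrho$ in a hash table and keep a list of the saturated vertices.
Apart from lines~\ref{line:rec} and~\ref{line:solve}, an iteration of a call of size $V_\tau$ takes $O(V_\tau)$ time. So does scanning the input of the recursive call and applying its output.
For line~\ref{line:solve} we use Theorem~\ref{thm:solver} with $m=O(V_\tau)$, $K=V_\tau/\alpha$, and $1/\zeta=O(kV_\tau/\alpha)$.

By Lemma~\ref{lem:rounds}, there are at most $(C'k\log(2/\alpha))^{i+1}$ iterations at depth $i$, for a constant $C'$. Each belongs to a call of size at most $V/k^i$.
There are no iterations at depth $h:=\lceil\log_kV\rceil$. So the expected time is at most
\[
kV^{1+o(1)}\big(C'\log(2/\alpha)\big)^{h}\polylog(kV/\alpha).
\]
Choosing $\log_2k=\sqrt{\log_2V\cdot\log_2\log_2(4/\alpha)}$ gives the time bound of the theorem.
By Lemma~\ref{lem:inv}, the columns read have total volume at most the size of the call. If we cache all answers, the number of queries is therefore linear in that size, plus the number of nonzero entries of the input.

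\emph{Removing all the excess.}
Start with $\vmu_0:=\vmu$. For $i=0,1,\dots$, put $\tau_i:=r/2^{i+1}$ and $\z_i:=\spread(\vmu_i,\tau_i)$. Let $\vrho_i$ be the final residue, and put $\vmu_{i+1}:=(\vrho_i-\tau_i\vd)_+$.
Then $\|\vmu_i\|_1\le4^{-i}\|\vmu\|_1$, so call $i$ has size at most $2^{1-i}V$. After $O(\log V)$ calls, no excess remains.
For $\z:=\sum_i\z_i$ we have $\vol(\supp\z)\le4V$ and
\[
\vrho:=\vmu-(\I-\Q)\z=\sum_i\min\{\vrho_i,\tau_i\vd\},\qquad\text{so}\qquad\vzero\le\vrho\le r\vd .
\]
With $\p:=\alpha\z$, this gives $\mR\vmu=\p+\mR\vrho$ and $\|\p\|_1\le\|\vmu\|_1$.

\emph{Signs.}
In general, write $\A=\A_+-\A_-$ and $\vmu=\vmu_+-\vmu_-$ in positive and negative parts. Run the above on the double cover~\cite{Gre96}
\[
\widehat\A:=\begin{pmatrix}\A_+&\A_-\\\A_-&\A_+\end{pmatrix},\qquad\widehat\D:=\begin{pmatrix}\D&0\\0&\D\end{pmatrix},\qquad\widehat\vmu:=\begin{pmatrix}\vmu_+\\\vmu_-\end{pmatrix}.
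\]
The map $(\y_1,\y_2)\mapsto\y_1-\y_2$ intertwines $\widehat\A\widehat\D^{-1}$ with $\A\D^{-1}$. Applying it to the two output vectors gives $\p$ and $\vrho$ with the stated properties.
\end{proof}

\section{The Bidirectional Method}\label{sec:bidir}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:rcdd}]
Take $\alpha:=\gamma$, and let $\tR:=\D^{-1}\mR\D=\alpha(\I-(1-\alpha)\mP)^{-1}$.
Since $\I-\tR=\frac{1-\alpha}\alpha\tR(\I-\mP)$, for every $K\ge1$ we have
\begin{equation}\label{eq:res}
\xs-\tR^K\xs=\frac{1-\alpha}\alpha\,\D^{-1}\sum_{j=1}^K\mR^j\vb .
\end{equation}
We also have $\I-(1-\alpha)\mP=(2-\alpha)\I-2(1-\alpha)\bP$. So on $U$, in the norm of \eqref{eq:gap}, the operator $\tR$ has norm at most
\[
\frac\alpha{2-\alpha-2(1-\alpha)(1-\gamma)}=\frac{\alpha}{\alpha+2\gamma(1-\alpha)}\le\frac12 .
\]
By \eqref{eq:compare} and $d_v\ge1$, it follows that $\|\tR^K\xs\|_\infty\le2^{-K}\Xi L_0\|\vb\|_1$. Hence some $K=O(\log(nT))$ gives $|\vt^\top\tR^K\xs|\le\eps/2$.

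\emph{Push.}
Put $r:=\|\vb\|_1/T$ and $\p_0:=\vb$. For $j=1,\dots,K$, apply Theorem~\ref{thm:push} to get $\mR\p_{j-1}=\p_j+\mR\vrho_j$.
Each call has $V\le T$, and $1/\alpha\le T$. So this phase takes $O(\|\vb\|_0+KT)$ queries and expected time $O(\|\vb\|_0)+KT^{1+o(1)}$.
By induction, $\mR^j\vb=\p_j+\sum_{i\le j}\mR^{j-i+1}\vrho_i$. Substituting in \eqref{eq:res},
\[
\vt^\top(\xs-\tR^K\xs)=\frac{1-\alpha}\alpha\sum_{j=1}^K\vt^\top\D^{-1}\p_j+\frac{1-\alpha}\alpha\sum_{\ell=1}^K\vt^\top\tR^\ell\y_\ell,
\qquad\y_\ell:=\D^{-1}\sum_{i=1}^{K-\ell+1}\vrho_i .
\]
We compute the first term exactly. For the second, note that $\|\y_\ell\|_\infty\le Kr$.

\emph{Sampling.}
Choose $\ell\in[K]$ uniformly. Let $H$ be the sum of $\ell$ independent variables, each equal to $i\ge0$ with probability $\alpha(1-\alpha)^i$.
Then $\E[\mP^H\mid\ell]=\tR^\ell$ and $\E H\le K/\gamma$.
By \eqref{eq:walk}, $\frac{1-\alpha}\alpha K\|\vt\|_1\sigma_H\,\y_\ell(X_H)$ is an unbiased estimator of the second term.
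Its absolute value is at most $\Delta:=K^2r\|\vt\|_1/\gamma$.

If $\Delta\le\eps/2$, we ignore the second term. Otherwise we average $O(\Delta^2/\eps^2)$ samples, which gives error at most $\eps/2$ with probability at least $7/8$.
The expected cost is
\[
O\Big(\frac{\Delta^2}{\eps^2}\cdot\frac{\frow K}\gamma\Big)=O\Big(\frac{K^5\frow\|\vb\|_1^2\|\vt\|_1^2}{\gamma^3\eps^2T^2}\Big)=O(K^5T).
\]
Aborting when the time or the number of queries exceeds $16$ times its expected bound adds at most $1/8$ to the failure probability.
A step of the walk uses one query, so the same argument with $\frow=1$ bounds the queries alone.
\end{proof}

\subsection{A Matching Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lowerR}]
Let $m$ and then $B$ be the largest powers of $2$ with
\[
m\le\min\{c_0/\gamma,\ n/10^6\},\qquad B\le\min\{(40\eps)^{-2/3},\ n/(20m)\}.
\]
Then $m\ge2$, $B\ge6400$, and $Bm=\Omega(\min\{n,\gamma^{-1}\eps^{-2/3}\})$.

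Let $\M_0$ consist of two complete binary trees with unit weights, roots $s$ and $t$, and leaves $s_1,\dots,s_B$ and $t_1,\dots,t_B$.
Ground every leaf with weight $9$, and join $s_i$ to $t_i$ by an edge of weight $1$ and sign $\sigma_i$.
The signs are independent with mean $\theta\delta$, where $\delta:=40/\sqrt B$.
Lemma~\ref{lem:levels} gives $\M_0\succeq\I/6\succeq\D_0/66$.
Form $\M$ by hiding the $B$ signed edges. It is sparse, has dimension at most $n$, and its nonzero entries have absolute value at least $1$.
By Lemma~\ref{lem:hide} it has gap $\gamma$, and $\M^{-1}(t,s)=\M_0^{-1}(t,s)=:\phi(\sigma)$.

We first estimate the effect of one sign. Let $\x:=\M_0^{-1}\e_s$, and let $\x_s$ and $\x_t$ be its restrictions to the two sets of leaves.
Eliminating the internal vertices turns each tree into a Laplacian $\T$ on its leaves, and spreads the source uniformly. With $\boldsymbol\Sigma:=\diag(\sigma_i)$,
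\[
(\T+10\I)\x_s=\vone/B+\boldsymbol\Sigma\x_t,\qquad(\T+10\I)\x_t=\boldsymbol\Sigma\x_s .
\]
The inverse of $\T+10\I$ is nonnegative with row sums $1/10$. Hence, for every choice of signs and every $i$,
\[
\frac{98}{99}\le10B\,\x(s_i)\le\frac{100}{99},\qquad10B\,|\x(t_i)|\le\frac{10}{99}.
\]
The same bounds hold for $\y:=\M_0^{-1}\e_t$, with $s$ and $t$ exchanged.
By the resolvent identity, changing $\sigma_i$ from $-1$ to $+1$ increases $\phi$ by
\[
2\big(\y(t_i)\x(s_i)+\y(s_i)\x(t_i)\big)\in\Big[\frac1{100B^2},\ \frac3{100B^2}\Big],
\]
where $\x$ is taken before the change and $\y$ after it.

Negating the variables of one tree shows that $\phi(-\sigma)=-\phi(\sigma)$.
The two distributions of $\sigma$ can be coupled monotonically, with $\delta B$ differing signs in expectation. Therefore $\theta\E[\phi\mid\theta]\ge\delta/(200B)=\frac{40}{200}B^{-3/2}$.
By the Efron--Stein inequality, the standard deviation of $\phi$ given $\theta$ is at most $\frac3{200}B^{-3/2}$.
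So with probability at least $0.99$ we have $\theta\phi\ge B^{-3/2}/20>\eps$.
Lemma~\ref{lem:search} with $K=1$ now gives $q=\Omega(m/\delta^2)=\Omega(Bm)$.
\end{proof}

\end{document}
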